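# Explicit Expressions for the SIR Meta Distribution in Poisson Bipolar and Cellular Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The meta distribution of the signal-to-interference ratio (SIR) in Poisson networks with Rayleigh fading is known through its moments, from which it is recovered numerically or approximated. We determine it explicitly, for all SIR thresholds $\theta$, reliabilities $x$, path loss exponents and transmit probabilities. In the bipolar model it is a geometrically convergent series of Bessel functions. In the cellular model it is an absolutely convergent series of complex powers of $x$, and the interferers may have any fading with finite mean. If all base stations are active and all links are Rayleigh, it is also a finite sum of integrals of elementary functions. For path loss exponent 4 and $x\ge1/(1+\theta)$, this sum is simply $\frac{2}{\pi\sqrt\theta}\operatorname{artanh}\sqrt{1-x}$. We deduce the exact tail of the local delay and prove, with the best constant, Haenggi's conjectured bounds on the critical base station activity.

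## I. Introduction

### A. Motivation

The meta distribution $\bar F(\theta,x)$ is the fraction of links that attain an SIR of $\theta$ with probability above $x$. Haenggi [1] introduced it and computed the moments $M_b$ of the conditional success probability in Poisson bipolar and cellular networks [1, Thms. 1–3]. The distribution itself is given there as an oscillatory Gil-Pelaez integral of the imaginary moments. That integral does not readily yield percentiles or tails, and in practice it is often replaced by a beta approximation. Our goal is to carry out the inversion.

### B. Contributions

- For bipolar networks with ALOHA, we give a geometrically convergent series for $\bar F$ (Theorem 1).
- For cellular networks, we find $\bar F$ at high reliability as an explicit power series. With all base stations active, it is an incomplete beta function (Theorem 2), and we extend this to a finite formula for all $(\theta,x)$ (Theorem 3).
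- For cellular networks with any activity probability and any interferer fading with finite mean, we expand $\bar F$ over the poles of $M_b$ for all $(\theta,x)$. In the model of [1], all poles are simple, and we locate each in its own strip (Theorem 4).
- We obtain exact tails (Corollaries 1 and 2) and settle the conjecture of [1, Sec. III-D] (Corollary 3).

The exact formulas require Rayleigh fading on the desired link. Without it we determine only a tail exponent.

### C. Related work

The distribution can be reconstructed from its integer moments by Fourier–Jacobi expansion [2] or binomial mixtures [3]. A closed form is available if only the nearest interferer is kept [4], and [5] approximates the other interferers by their mean. High-reliability asymptotics for bipolar networks are derived in [6], and the delay distribution is expressed through moments in [7].

The closest result is due to Feng and Haenggi [8]. For any independent fading, they show that the cellular meta distribution has the form $g(x)\theta^{-2/\alpha}$ in a "separable region", and they study the limit $x\to1$. The factorization in Theorem 2 is therefore theirs. To our knowledge, $g$ has not been evaluated exactly for Rayleigh fading, either there or since. Theorems 3 and 4 also cover the complement of that region.

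Several of our tools have precedents. With all nodes active, the Lévy density below is that of a Lamperti-stable subordinator [9], [10], whose potential density is known. Finite alternating sums occur for the ordinary SINR distribution in [11], and a dominant pole is used for the SIR without fading in [12].

For Lévy processes with bounded jumps, Kuznetsov and Peng [13] find the asymptotic zeros of the Laplace exponent and expand scale functions over them. Appendix B follows their approach under weaker smoothness. For the supremum at an exponential time, they leave the series expansion and the simplicity of all zeros as conjectures. Theorem 4 proves the first for our processes and the second for the model of [1]. Its sign argument is in the spirit of Pólya [14].

### D. The meta distribution and its Lévy density

Let $\Phi$ be the process of transmitters, and define

$$P_{\rm s}\triangleq\mathbb P(\mathsf{SIR}>\theta\mid\Phi),\qquad \bar F(\theta,x)\triangleq\mathbb P(P_{\rm s}>x),\qquad M_b\triangleq\mathbb E P_{\rm s}^b .$$

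The path loss exponent is $\alpha>2$. We write $\delta\triangleq2/\alpha$, $y\triangleq\log(1/x)$ and $j\triangleq\sqrt{-1}$, and $(a)_n$ is the rising factorial.

The desired link has an exponential power gain of mean 1. The interferers have independent gains distributed as $h$, where $0<\mathbb Eh<\infty$ and $h=0$ means that the node is silent. To each interferer assign the number $s$, equal to $\theta$ times its path gain relative to that of the desired link. Then

$$Y\triangleq-\log P_{\rm s}=\sum_s\ell(s),\qquad \ell(s)\triangleq-\log\mathbb Ee^{-sh}.$$

In both models the points $s$ are (conditionally) Poisson with intensity proportional to $\delta s^{-1-\delta}$. The map $\ell$ carries this intensity to the density

$$\nu\triangleq-\bar\nu',\qquad \bar\nu(y)\triangleq(\ell^{-1}(y))^{-\delta}.$$

Since $\nu$ has infinite mass near 0, $Y$ has no atoms, and $\bar F(\theta,x)=\mathbb P(Y\le y)$ is continuous in $x$.

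The *standard model* is that of [1]: each interferer is active with probability $p\in(0,1]$ and has Rayleigh fading. With $q\triangleq1-p$, we have $e^{-\ell(s)}=q+p/(1+s)$. Hence, for $y<L_q\triangleq\log(1/q)$,

$$\bar\nu(y)=\Big(\frac{e^{-y}-q}{1-e^{-y}}\Big)^{\delta},\qquad \nu(y)=\delta p\,e^{-\delta y}(1-qe^{y})^{\delta-1}(1-e^{-y})^{-1-\delta}, \tag{1}$$

and both vanish beyond $L_q$. Expanding the last two factors gives

$$\nu(y)=\sum_{i\in\mathbb Z}\mu_ie^{-\rho_iy},\qquad \rho_i\triangleq i+\delta,\qquad \mu_i\triangleq\delta p\!\!\sum_{n\ge\max(0,-i)}\!\frac{(1-\delta)_n}{n!}\frac{(1+\delta)_{n+i}}{(n+i)!}q^n\ge0. \tag{2}$$

For $p=1$, all sums over $i$ are restricted to $i\ge0$.

## II. Poisson Bipolar Networks

### A. System model

The transmitters form a Poisson point process (PPP) of intensity $\lambda$, and every link has length $R$. We assume the standard model and put $t\triangleq\lambda\pi R^2\theta^\delta$. The points $s$ have intensity $t\delta s^{-1-\delta}$ on $(0,\infty)$, so

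$$M_b=e^{-t\phi(b)},\qquad \phi(b)\triangleq\int_0^{L_q}(1-e^{-by})\nu(y)\,dy,\qquad \Re b\ge0 .$$

This is [1, Thm. 1]. For $p=1$ it gives $\phi(b)=\Gamma(1-\delta)\Gamma(b+\delta)/\Gamma(b)$.

### B. Exact series

The key step is to split $\phi$ into two meromorphic parts of moderate growth. Appendix A shows that $\phi(b)=A_0(b)+q^bA_1(b)$, where

$$A_0(b)\triangleq\sum_i\frac{\mu_i}{\rho_i}\frac{b}{b+\rho_i},\qquad A_1(b)\triangleq\sum_i\frac{\mu_iq^{\rho_i}}{b+\rho_i}.$$

For $p=1$ the second part is absent. For an integer $J\ge0$, let

$$H_J(b)\triangleq e^{-tA_0(b)}\sum_{n=0}^J\frac{(-tq^bA_1(b))^n}{n!}.$$

Since $A_0(w-\rho_i)+\mu_i/w$ is analytic at $w=0$, we can define coefficients $d_{i,n}$ by

$$\frac{e^{-t\mu_i/w}H_J(w-\rho_i)}{\rho_i-w}=\sum_{n\ge-J}d_{i,n}w^n .$$

**Theorem 1 (Meta distribution for bipolar networks).** *Let $q^{J+1}<x<q^J$. For $p=1$, let $J=0$ and $0<x<1$. Then*

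$$1-\bar F(\theta,x)=\sum_{i}x^{i+\delta}\sum_{n\ge-J}d_{i,n}\Big(\frac{t\mu_i}{y}\Big)^{(n+1)/2}I_{n+1}\big(2\sqrt{t\mu_iy}\big), \tag{3}$$

*where $I_n$ is the modified Bessel function. For every $\epsilon>0$, the $i$-th term is $O(e^{\epsilon i}(x/q^J)^i)$ as $i\to\infty$ and $O(e^{\epsilon|i|}(q^{J+1}/x)^{|i|})$ as $i\to-\infty$.*

*Proof:* See Appendix A.

The values at the points $x=q^J$ follow by continuity.

### C. The least reliable links

**Corollary 1 (Tail for $p=1$).** *Let $\psi$ be the digamma function. As $x\to0$,*

$$1-\bar F(\theta,x)\sim\frac{(t\delta)^{1/4}e^{-t\delta(\psi(-\delta)-\psi(1))}}{2\sqrt\pi\,\delta}\;x^\delta\,y^{-3/4}e^{2\sqrt{t\delta y}} .$$

*Proof:* Here $\mu_0=\delta$ and $A_0(w-\delta)=-\delta/w+\delta(\psi(-\delta)-\psi(1))+O(w)$, which gives $d_{0,0}$. By the bound (14) in Appendix A, the terms with $i\ge1$ total $O(x^{\delta+3/4})$. For $i=0$, the $d_{0,n}$ grow at most geometrically and $I_{n+1}\le I_1$, so the terms with $n\ge1$ are of relative order $y^{-1/2}$. Finally, $I_1(u)\sim e^u/\sqrt{2\pi u}$. ∎

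## III. Poisson Cellular Networks

### A. System model

The base stations (BSs) form a PPP of intensity $\lambda$. The typical user is served by the nearest one, at distance $r_0$. Given the unit exponential variable $\tau=\lambda\pi r_0^2$, the points $s$ have intensity $\tau\theta^\delta\delta s^{-1-\delta}$ on $(0,\theta)$. Let $L\triangleq\ell(\theta)$, so that $\theta^\delta\bar\nu(L)=1$, and define the entire function

$$\Delta(z)\triangleq1+\theta^\delta\int_0^L(1-e^{zy})\nu(y)\,dy. \tag{4}$$

We have $\Delta(0)=1$, and $\Delta'<0$ on $\mathbb R$ with $\Delta(z)\to-\infty$ as $z\to\infty$. Thus $\Delta$ has exactly one real zero $z_0$, which is positive and simple. Averaging $\mathbb E(P_{\rm s}^b\mid\tau)=e^{-\tau(\Delta(-b)-1)}$ over $\tau$ yields

$$M_b=1/\Delta(-b),\qquad \Re b>-z_0, \tag{5}$$

while $M_b=\infty$ for real $b\le-z_0$. In the standard model, (5) is [1, Thms. 2 and 3]. In particular, $\Delta(z)={}_2F_1(-z,-\delta;1-\delta;-\theta)$ for $p=1$.

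### B. Closed-form expressions

In this subsection we assume the standard model. Define $\beta_0\triangleq1$ and

$$\beta_n\triangleq\sum_{i=1}^n\Big|\binom\delta i\Big|\;{}_2F_1(-i,\,n-i+\delta;\,n-i+1;\,q)\,\beta_{n-i}. \tag{6}$$

Each hypergeometric factor is a polynomial in $q$. Below, $\mathrm B$ is the beta function.

**Theorem 2 (High-reliability region).** *We have $0<\beta_n\le1$. For $x\ge1-p\theta/(1+\theta)$,*

$$\bar F(\theta,x)=\theta^{-\delta}g_p(x),\qquad g_p(x)\triangleq\sum_{n\ge0}\frac{\beta_n}{(n+\delta)\,\mathrm B(n+\delta,1-\delta)}\Big(\frac{1-x}{p}\Big)^{n+\delta}.$$

*For $p=1$,*

$$g_1(x)=\frac{\sin\pi\delta}{\pi}\int_x^1\frac{(1-u)^{\delta-1}}{u}\,du. \tag{7}$$

*Proof:* Let $H(y)\triangleq\bar F(\theta,e^{-y})$, and let $*$ denote convolution on $[0,\infty)$. Integration by parts in (4) gives $\Delta(-b)=b\int_0^\infty e^{-by}K(y)\,dy$ with $K\triangleq\max\{1,\theta^\delta\bar\nu\}$. By (5) and the uniqueness of Laplace transforms,

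$$K*dH=1\quad\text{a.e.} \tag{8}$$

Let $U_n$ be beta distributed with parameters $(n+\delta,1-\delta)$. By Euler's integral, the hypergeometric factor in (6) equals $\mathbb E(1-qU_{n-i})^i\in(0,1]$. Since $\sum_{i\ge1}|\binom\delta i|=1$, induction gives $0<\beta_n\le1$. So $g_p$ converges for $x>q$.

Put $G(y)\triangleq g_p(e^{-y})$. We claim that

$$\bar\nu*dG=1\quad\text{on }(0,L_q). \tag{9}$$

With $\xi=1-e^{-y}<p$ and $1-e^{-v}=\xi u$, (1) gives

$$\bar\nu(y-v)=\Big(\frac{p-\xi(1-qu)}{\xi(1-u)}\Big)^\delta .$$

Integrating term by term,

$$(\bar\nu*dG)(y)=\sum_{n\ge0}\beta_n\Big(\frac\xi p\Big)^n\,\mathbb E\Big(1-\frac\xi p(1-qU_n)\Big)^\delta .$$

Insert $(1-w)^\delta=1-\sum_{i\ge1}|\binom\delta i|w^i$. The resulting double series converges absolutely, and (6) says that every positive power of $\xi$ cancels. This proves (9).

On $(0,L)$ we have $K=\theta^\delta\bar\nu$. Convolving (8) with $dG$ therefore gives $\theta^\delta H=G$ almost everywhere there, and by continuity on all of $[0,L]$. This is the first assertion, because $e^{-L}=1-p\theta/(1+\theta)$.

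For $q=0$, (6) gives $\sum\beta_nw^n=(1-w)^{-\delta}$. Hence $\beta_n=(\delta)_n/n!=\mathrm B(n+\delta,1-\delta)\sin(\pi\delta)/\pi$, and (7) follows. ∎

For $\alpha=4$ and $p=1$, Theorem 2 reads

$$\bar F(\theta,x)=\frac{2}{\pi\sqrt\theta}\operatorname{artanh}\sqrt{1-x},\qquad x\ge\frac1{1+\theta}.$$

So the best fraction $u$ of the users has reliability at least $\operatorname{sech}^2(\pi u\sqrt\theta/2)$, with equality at that percentile, whenever this value is at least $1/(1+\theta)$.

The next result removes the restriction on $x$.

**Theorem 3 (Finite formula for $p=1$).** *Let $F_0(x)\triangleq\theta^{-\delta}g_1(x)$ and*

$$F_{n+1}(x)\triangleq\frac{\sin\pi\delta}{\pi\theta^\delta}\int_x^{1/(1+\theta)}F_n\Big(\frac xv\Big)\frac{(1-(1+\theta)v)^\delta}{v(1-v)}\,dv$$

*for $x<1/(1+\theta)$, with $F_{n+1}(x)\triangleq0$ otherwise. Then for all $\theta>0$ and $x\in(0,1)$,*

$$\bar F(\theta,x)=\sum_{0\le n<\frac{\log(1/x)}{\log(1+\theta)}}(-1)^nF_n(x). \tag{10}$$

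*The partial sums are alternately upper and lower bounds.*

*Proof:* Now $L_q=\infty$, so (9) holds everywhere, and $G'(y)=\frac{\sin\pi\delta}\pi(1-e^{-y})^{\delta-1}$. Let $\nu_L\triangleq\nu\mathbf 1_{(L,\infty)}$ and $w\triangleq G'*\nu_L$. Since $K=\theta^\delta(\bar\nu+1*\nu_L)$, convolving (8) with $G'$ gives

$$H=\theta^{-\delta}G-w*H. \tag{11}$$

The function $w$ vanishes on $[0,L]$. For $y>L$, put $S=e^y-1$ and substitute $\log(1+s)$ for the argument of $\nu$. Then

$$w(y)=\frac{\sin\pi\delta}{\pi}(1+S)^{1-\delta}\int_\theta^S(S-s)^{\delta-1}\delta s^{-1-\delta}ds=\frac{\sin\pi\delta}{\pi}(1+S)^{1-\delta}\frac{(S-\theta)^\delta}{S\theta^\delta},$$

because the integrand is the derivative of $-(S/s-1)^\delta/S$. In terms of $v=e^{-y}$,

$$w=\frac{\sin\pi\delta}{\pi\theta^\delta}\frac{(1-(1+\theta)v)^\delta}{1-v}.$$

Thus $F_n(e^{-y})=\theta^{-\delta}(w^{*n}*G)(y)$. Iterating (11) $N$ times leaves the remainder $(-1)^Nw^{*N}*H$. It has sign $(-1)^N$ and vanishes for $y\le NL$. ∎

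For Nakagami-$m$ interferers and $p=1$, we have $\ell(s)=m\log(1+s/m)$. Theorems 1–3 then apply with $(\theta,x)$ replaced by $(\theta/m,x^{1/m})$.

### C. Exact series for arbitrary interferer fading

The sum (10) grows longer as $x$ decreases. The following series converges faster as $x$ decreases, and it holds in greater generality. Let

$$S_k\triangleq\{z:|L\,\Im z-2\pi k|<\pi\},\qquad k\in\mathbb Z .$$

**Theorem 4 (Meta distribution for cellular networks).** *Let $h$ have any distribution with $0<\mathbb Eh<\infty$, and let $\theta>0$.*

*(a) All zeros of $\Delta$ other than $z_0$ have real part greater than $z_0$. Apart from finitely many, the zeros consist of one simple zero $z_k$ in each strip $S_k$ with $|k|$ large.*

*(b) For all $x\in(0,1]$,*

$$1-\bar F(\theta,x)=-\sum_{\zeta:\,\Delta(\zeta)=0}\operatorname*{Res}_{z=\zeta}\frac{x^z}{z\Delta(z)} .$$

*The term of $z_k$ has modulus $\Theta(|k|^{-(1+\delta)(1+y/L)})$. The series converges absolutely and uniformly in $x$.*

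*(c) In the standard model, for every $p$, each strip $S_k$ contains exactly one zero $z_k$, it is simple, and there are no others. Hence*

$$1-\bar F(\theta,x)=\sum_{k\in\mathbb Z}c_kx^{z_k},\qquad c_k\triangleq-\frac1{z_k\Delta'(z_k)}. \tag{12}$$

*Proof:* See Appendix B.

As an example, take $\alpha=4$, $\theta=1$ and $p=1$. Then $z_0=1$ and

$$-\Delta'(1)=\int_0^1(1+u^{-2})\log(1+u^2)\,du=\pi-2 .$$

The leading term of (12) is the straight line $\bar F\approx1-x/(\pi-2)$, which explains the nearly uniform distribution observed in [1]. At $x=1/2$ and $x=1/4$, the line gives $0.5620$ and $0.7810$. Formula (10) gives $0.5611$ and $0.8384-0.0574=0.7810$.

Let $D$ be the local delay, that is, the number of attempts up to the first success, with fading and activity independent across attempts.

**Corollary 2 (Tails).** *Under the assumptions of Theorem 4, with $c_0=-1/(z_0\Delta'(z_0))$,*

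$$1-\bar F(\theta,x)\sim c_0x^{z_0}\quad(x\to0),\qquad \mathbb P(D>n)\sim c_0\Gamma(1+z_0)\,n^{-z_0}\quad(n\to\infty).$$

*Suppose instead that the desired link has a gain $h_0$ with $-\log\mathbb P(h_0>s)\sim ms$ as $s\to\infty$, for some $m>0$. This includes Nakagami and Rician fading. Then $1-\bar F(\theta,x)=x^{z_0(m\theta)+o(1)}$ as $x\to0$, where $z_0(m\theta)$ is the real zero at threshold $m\theta$.*

*Proof:* By (a), and because $\Re z_k\to\infty$ (Appendix B), the real parts of the other zeros exceed $z_0$ by a fixed amount. The first claim thus follows from (b). The second follows from

$$\mathbb P(D>n)=\mathbb E(1-P_{\rm s})^n=n\int_0^1(1-x)^{n-1}(1-\bar F(\theta,x))\,dx .$$

For the third, given $\epsilon\in(0,m)$, choose $C$ such that $C^{-1}e^{-(m+\epsilon)s}\le\mathbb P(h_0>s)\le Ce^{-(m-\epsilon)s}$ for all $s\ge0$. Up to the factor $C$, $P_{\rm s}$ then lies between the Rayleigh success probabilities at the thresholds $(m\pm\epsilon)\theta$. Apply the first claim and let $\epsilon\to0$, noting that the simple zero $z_0$ is continuous in $\theta$. ∎

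### D. Effect of random base station activity

We return to the standard model. By (5), the mean local delay $M_{-1}$ is finite if and only if $\Delta(1)>0$. Since $e^{\ell(s)}-1=ps/(1+qs)$, this condition is

$$\Lambda\triangleq\delta p\theta^\delta V<1,\qquad V\triangleq\int_0^\theta\frac{s^{-\delta}}{1+qs}\,ds .$$

We have $\partial\Lambda/\partial p>0$, and $\Lambda=\theta/\theta_0$ at $p=1$, where $\theta_0\triangleq(1-\delta)/\delta$. So for $\theta\ge\theta_0$, the equation $\Lambda=1$ defines a critical probability $p_{\rm c}(\theta)$. It is conjectured in [1] that $\frac12\le p_{\rm c}\,(\theta/\theta_0)^\delta\le1$.

**Corollary 3 (Critical probability).** *On $[\theta_0,\infty)$, the product $p_{\rm c}\theta^\delta$ decreases strictly from $\theta_0^\delta$ to $\operatorname{sinc}\delta=\sin(\pi\delta)/(\pi\delta)$. Consequently,*

$$\frac2\pi\Big(\frac\theta{\theta_0}\Big)^{-\delta}<p_{\rm c}(\theta)\le\Big(\frac\theta{\theta_0}\Big)^{-\delta}.$$

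*The constant $2/\pi$ cannot be improved at $\alpha=4$.*

*Proof:* Put $X\triangleq\theta\,\partial_\theta V=\theta^{1-\delta}/(1+q\theta)$. Rescaling $s$ by $q$ shows that $q\,\partial_qV=X-(1-\delta)V$. Along a curve on which $p\theta^\delta$ is constant, $\theta\,dq/d\theta=\delta p$. Hence

$$q\theta\frac{d\Lambda}{d\theta}=\delta p\Big(\frac{(q+\delta p)\theta}{1+q\theta}-(1-\delta)\Lambda\Big).$$

At $\Lambda=1$, the right side equals $\delta^2p(\theta-\theta_0)/(1+q\theta)$, which is positive for $\theta>\theta_0$. By the implicit function theorem, $p_{\rm c}\theta^\delta$ is strictly decreasing. In particular $p_{\rm c}\to0$, so $V\to\pi/\sin\pi\delta$, which gives the limit.

It remains to show that $\operatorname{sinc}\delta\ge\frac2\pi\theta_0^\delta$. With $\delta=(1+u)/2$, this reads

$$\cos\frac{\pi u}2\ge(1+u)^{(1-u)/2}(1-u)^{(1+u)/2}.$$

Take the negative logarithm of each side. The coefficients of $u^{2n}$ are $\frac1n\sum_{i\ge0}(2i+1)^{-2n}$ on the left and $\frac1n\big(1+\frac1{2(2n-1)}\big)$ on the right. The former is smaller, since

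$$\sum_{i\ge1}(2i+1)^{-2n}<\frac12\int_1^\infty v^{-2n}dv=\frac1{2(2n-1)} .$$

Equality holds at $u=0$, which is $\alpha=4$. ∎

## IV. Conclusions

In both Poisson models of [1], the moments can be inverted explicitly over the whole parameter range. The bipolar meta distribution is a Bessel series on each interval $(q^{J+1},q^J)$. The cellular one has two complementary forms. One is short at high reliability. The other converges fastest at low reliability, where a single real number $z_0$ governs both the worst users and the tail of the delay.

An equally explicit formula for general fading on the desired link remains open. In that case $\log P_{\rm s}$ is in general no longer a sum over the interferers, and our method gives only the exponent in Corollary 2.

## Appendix

### A. Proof of Theorem 1

*Splitting of $\phi$.* Since $(a)_n/n!=O((n+1)^{a-1})$, (2) gives $\mu_i=O(i^\delta)$ and $\mu_{-i}=O(q^ii^{-\delta})$ as $i\to\infty$. So $A_0$ and $A_1$ are meromorphic, with simple poles at the points $-\rho_i$.

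For real $b>0$ other than a pole, we may integrate the nonnegative series (2) term by term. For $p=1$ this gives $\phi=A_0$. For $p<1$ it gives

$$\phi(b)=A_0(b)-A_1(0)+q^bA_1(b).$$

By (1), $e^{\delta y}\bar\nu(y)$ is a Laurent series in $e^{-y}$. Comparing its derivative with (2) shows that $\bar\nu(y)=\sum_i(\mu_i/\rho_i)e^{-\rho_iy}$. This series converges uniformly near $y=L_q$, so $A_1(0)=\bar\nu(L_q)=0$. For $p<1$, $\phi$ is entire, and the splitting holds everywhere by continuation.

*Growth.* Write $b=\sigma+j\omega$. Let $r\triangleq\frac12\min(\delta,1-\delta)$, and let $\Omega$ be the set of points at distance at least $r$ from all the $-\rho_i$.

The sequence $(1/|b+\rho_i|)_i$ is bounded in $\ell^\kappa$ for every $\kappa>1$, uniformly on $\Omega$. Suppose that $a_i$ decays at least like a negative power of $|i|$. By Hölder's inequality, $\sum_i|a_i|/|b+\rho_i|$ is bounded on $\Omega$ and has uniformly small tails. It therefore tends to 0 as $b\to\infty$ in $\Omega$.

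It follows that $A_1$ is bounded on $\Omega$, and so is the part of $A_0$ with $i<0$. For $i\ge0$ we use $\mu_i/\rho_i=O(i^{\delta-1})$ and

$$\Re\frac b{b+\rho_i}=\frac{\omega^2+\sigma(\sigma+\rho_i)}{|b+\rho_i|^2}\ge-\frac{|\sigma|}{|b+\rho_i|}.$$

Thus, for every $\epsilon>0$,

$$|e^{-tA_0(b)}|\le C_\epsilon e^{\epsilon|\sigma|}\quad\text{on }\Omega. \tag{13}$$

Let $Q_J\triangleq M_b-H_J$. This is $e^{-tA_0}$ times the tail $n>J$ of the exponential series in $-tq^bA_1$, and it is zero for $p=1$. On $\Omega$, (13) gives

$$|x^{-b}H_J(b)|\le C_\epsilon e^{\epsilon|\sigma|}(x/q^J)^{-\sigma}\qquad(\sigma\le r), \tag{14}$$

$$|x^{-b}Q_J(b)|\le C_\epsilon e^{\epsilon\sigma}(q^{J+1}/x)^{\sigma}\qquad(\sigma\ge r). \tag{15}$$

The constants do not depend on $x$. For small $\epsilon$, both bounds decay exponentially in $|\sigma|$.

*Inversion.* By Laplace inversion,

$$\bar F(\theta,x)=\lim_{T\to\infty}\frac1{2\pi j}\int_{r-jT}^{r+jT}x^{-b}\big(H_J(b)+Q_J(b)\big)\frac{db}b .$$

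Close the contour to the left for $H_J$ and to the right for $Q_J$. Use rectangles of half-height $T$ whose far sides pass midway between two of the points $-\rho_i$. By (14) and (15), the far sides contribute nothing in the limit, and the horizontal sides contribute $O(1/T)$.

On the left we collect $H_J(0)=1$ and the residues at $-\rho_i$, $i\ge0$. On the right we collect the negatives of the residues of $x^{-b}Q_J/b$ at $-\rho_i$, $i<0$. These equal the residues of $x^{-b}H_J/b$, since $M_b$ is analytic there. Hence

$$1-\bar F(\theta,x)=-\sum_i\operatorname*{Res}_{b=-\rho_i}\frac{x^{-b}H_J(b)}b=\sum_ix^{\rho_i}\operatorname*{Res}_{w=0}\Big(e^{wy+t\mu_i/w}\sum_{n\ge-J}d_{i,n}w^n\Big).$$

The generating function of the Bessel functions gives

$$\operatorname*{Res}_{w=0}w^ne^{wy+a/w}=(a/y)^{(n+1)/2}I_{n+1}(2\sqrt{ay}),$$

and (3) follows. The bounds on the terms are (14) and (15), applied on circles of radius $r$ about the points $-\rho_i$. ∎

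### B. Proof of Theorem 4

Write $z=\sigma+j\omega$ and $f\triangleq\theta^\delta\nu$. For $\omega\ne0$, (4) gives $\Re\Delta(z)>\Delta(\sigma)$. So there is no zero other than $z_0$ with $\sigma\le z_0$, and $\Re\Delta\ge1$ on the imaginary axis. By conjugate symmetry it suffices to study the quadrant $\sigma,\omega\ge0$. There we set $(-z)^\delta\triangleq|z|^\delta e^{j\delta(\arg z-\pi)}$.

*Step 1: Asymptotics of $\Delta$.* Let $a\triangleq\Gamma(1-\delta)(\theta\,\mathbb Eh)^\delta$ and $N(z)\triangleq|z|^\delta+e^{\sigma L}/|z|$. We show that, uniformly as $z\to\infty$ in the quadrant,

$$\Delta(z)=a(-z)^\delta-f(L)\frac{e^{zL}}z+o(N(z)). \tag{16}$$

The function $\ell$ is smooth on $(0,\infty)$ with $\ell'>0$. As $s\to0$, dominated convergence gives $\ell'(s)\to\mathbb Eh$ and $s\ell''(s)\to0$. Since $\nu(\ell(s))=\delta s^{-1-\delta}/\ell'(s)$, the function $f$ is smooth and positive on $(0,L]$, and

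$$f(y)\sim\delta(\theta\,\mathbb Eh)^\delta y^{-1-\delta},\qquad f'(y)=O(y^{-2-\delta})\qquad(y\to0).$$

Fix $T>1$ and put $\eta=T/|z|$. Integration by parts gives

$$\Delta(z)+f(L)\frac{e^{zL}}z=\int_0^\eta(1-e^{zy})f\,dy+\Big[1+\int_\eta^Lf\,dy+f(\eta)\frac{e^{z\eta}}z\Big]+\frac1z\int_\eta^Le^{zy}f'\,dy .$$

In the last term, the range $\sigma y\le1$ contributes $O(T^{-1-\delta}|z|^\delta)$. The remaining range occurs only if $\sigma>1/L$. It contributes $O(e^{\sigma L}/(\sigma|z|))$, which is $o(N)$ whether $\sigma$ stays bounded or grows.

If $\sigma>|z|^{1/2}$, the first two terms and $a(-z)^\delta$ are all $O(|z|^\delta)=o(N)$ for fixed $T$.

If $\sigma\le|z|^{1/2}$, then $z/|z|\to j$ and $|e^{z\eta}|\to1$. The bracket is then $O(T^{-\delta}|z|^\delta)$. The substitution $y=v/|z|$ turns the first term into

$$|z|^\delta\Big(\delta(\theta\,\mathbb Eh)^\delta\int_0^T(1-e^{jv})v^{-1-\delta}dv+o(1)\Big).$$

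Since $\delta\int_0^\infty(1-e^{jv})v^{-1-\delta}dv=\Gamma(1-\delta)(-j)^\delta$, this is $a(-z)^\delta+O(T^{-\delta}|z|^\delta)+o(|z|^\delta)$. Letting $z\to\infty$ and then $T\to\infty$ proves (16).

*Step 2: Large zeros.* Put $W(z)\triangleq f(L)e^{zL}/(az(-z)^\delta)$. Then (16) becomes

$$\Delta(z)=a(-z)^\delta\big(1-W+o(1+|W|)\big). \tag{17}$$

On the lines where $\omega L$ is an odd multiple of $\pi$, we have, modulo $2\pi$,

$$\arg W=(1+\delta)(\pi-\arg z)\in[(1+\delta)\pi/2,\,(1+\delta)\pi].$$

This interval stays away from $0$ and $2\pi$. So on these lines $1-W\notin(-\infty,0]$ and $|1-W|\ge c(1+|W|)$ for some $c>0$.

Consider the rectangle $S_k\cap\{0<\sigma<\Sigma\}$, with $k$ large and then $\Sigma\to\infty$. On its left side $|W|<1/2$. On its right side $|W|\to\infty$ and $\arg W$ increases by $2\pi+o(1)$. Along the other three sides, $1-W$ avoids $(-\infty,0]$, and its arguments at the two right corners differ by $o(1)$. Thus $1-W$ winds once around 0.

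By (17) and Rouché's theorem, $\Delta$ has exactly one zero $z_k$ in $S_k$, counted with multiplicity, and none on the boundary. Any horizontal strip of bounded height contains only finitely many zeros, since $\Delta\to\infty$ there as $\sigma\to\infty$. This proves (a).

By (17), $W(z_k)\to1$. Hence $|z_k|\sim2\pi k/L$ and $e^{L\Re z_k}=\Theta(k^{1+\delta})$. Cauchy's estimate for the error in (16), on the unit disk about $z_k$, gives $\Delta'(z_k)\sim-La(-z_k)^\delta$. Therefore $|z_k\Delta'(z_k)|=\Theta(k^{1+\delta})$ and $|x^{z_k}|=\Theta(k^{-(1+\delta)y/L})$. This gives the size of the terms and the convergence claimed in (b).

*Step 3: Inversion.* For $0<\sigma_0<z_0$, (5) gives

$$1-\bar F(\theta,x)=\mathbb P(Y>y)=\frac1{2\pi j}\int_{\sigma_0-j\infty}^{\sigma_0+j\infty}\frac{x^z}{z\Delta(z)}\,dz .$$

The integral converges absolutely by (16). Close the contour to the right along the lines $\omega L=\pm(2k+1)\pi$. On these lines $|x^z|\le1$ and, by Step 2, $1/|\Delta|=O(|z|^{-\delta})$. They therefore contribute $O(k^{-\delta})$. The far side contributes nothing in the limit. The residue theorem completes (b).

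*Step 4: The standard model.* By (2), $u(y)\triangleq e^{\sigma y}f(y)$ is positive and convex on $(0,L]$ for every real $\sigma$. So $\tilde u(y)\triangleq u(y)+u(L-y)$ is nonincreasing on $(0,L/2]$.

Let $\omega L$ be a positive odd multiple of $\pi$. Then $\sin\omega(L-y)=\sin\omega y$ and $\cos(\omega L/2)=0$. Hence

$$-\Im\Delta(z)=\int_0^{L/2}\tilde u(y)\sin\omega y\,dy=\frac{\tilde u(L/2)}\omega-\frac1\omega\int_0^{L/2}\tilde u'(y)(1-\cos\omega y)\,dy>0 .$$

By symmetry, $\Delta$ is nonreal on the boundary of every strip $S_k$.

For any $k\in\mathbb Z$, it follows that $\Delta$ avoids $(-\infty,0]$ on the left, top and bottom sides of $S_k\cap\{0<\sigma<\Sigma\}$. On the right side, $\Delta\sim-f(L)e^{zL}/z$ as $\Sigma\to\infty$. This is asymptotically positive at both corners and makes one counterclockwise turn between them. By the argument principle, $S_k$ contains exactly one zero, counted with multiplicity. This proves (c). ∎
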